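# Unraveled balls and the optimal Alon–Boppana constant for non-integer average degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang proved that a graph of average degree $d\ge2$ has an unraveled ball of radius $r$ with spectral radius at least $2\sqrt{d-1}\cos\frac{\pi}{r+2}$. For all large $d$ we replace $2\sqrt{d-1}$ by an explicit constant $R(d)$, which is larger whenever $d$ is not an integer. It is optimal at $2k$ points of each interval $(k,k+1)$, and optimal up to $O(d^{-5/2})$ everywhere. We also prove a sharp bound for graphs with two arbitrary degree levels, and improve the Alon–Boppana bound for graphs of robust average degree.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. The *unraveled ball* $\tilde G(v,r)$ is the tree of non-backtracking walks of length at most $r$ from $v$. Put
$$\Lambda_r(G)=\max_v\lambda_1(\tilde G(v,r)),\qquad \tilde\rho(G)=\lim_{r\to\infty}\Lambda_r(G).$$
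Thus $\tilde\rho(G)$ is the spectral radius of the universal cover, maximized over components. Neither quantity increases on passing to a subgraph. We write $\operatorname{vol}U=\sum_{u\in U}\deg u$, and $\mathbb E$ denotes the average over a vertex chosen with probability proportional to its degree.

### Previous results

Let $G$ have minimum degree at least 2 and average degree $d$. Hoory [4] proved $\tilde\rho(G)\ge2\sqrt{d-1}$. Jiang [6] proved
$$\Lambda_r(G)\ \ge\ 2\,\mathbb E\sqrt{\deg-1}\,\cos\frac{\pi}{r+2}\ \ge\ 2\sqrt{d-1}\,\cos\frac{\pi}{r+2}.\tag{1}$$
A graph has *$r$-robust average degree at least $d$* if deleting any ball of radius $r$ leaves average degree at least $d$. Jiang deduced that such a graph has $\lambda_2\ge2\sqrt{d-1}\cos\frac{\pi}{r+1}$.

Wang and Zhang [10] and Polyanskii and Sadykov [9] generalized (1), also to weighted graphs. Their bounds have the form $C\cos\frac{\pi}{r+2}$, where $C$ depends on a function or Markov chain chosen on the particular graph. Garza-Vargas and Kulkarni [3] gave a min–max formula for $\tilde\rho$ of a given graph. Mohar [8] treated partitions in which every vertex has at least a prescribed number of neighbours in each part. To my knowledge, none of this work improves the constant in (1) as a function of the degrees alone.

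Ben-Shimon, Eisner and Hoory [1] recently obtained a sharp average-degree bound for the ordinary spectral radius $\lambda_1(G)$. Our extremal graphs, and the average degrees at which they exist, are the same as theirs. Their result gives no lower bound on $\tilde\rho(G)$, which is usually much smaller than $\lambda_1(G)$.

### New results

Let $\tau_r(x,y)$ be the largest eigenvalue of the weighted path whose $r$ edges have weights $x,y,\dots,y$. Thus $\tau_r(y,y)=2y\cos\frac{\pi}{r+2}$.

**Theorem 1.** If $G$ has minimum degree at least 2 and average degree $d$, then for every $r\ge1$,
$$\Lambda_r(G)>\tilde\rho(G)\cos\frac{\pi}{r+2}$$
and
$$\Lambda_r(G)\ge\tau_r\big(\mathbb E\sqrt{\deg},\ \mathbb E\sqrt{\deg-1}\big)\ge\tau_r\big(\sqrt d,\sqrt{d-1}\big).$$
Equality holds in the second line for every regular graph and every $r$.

Any bound $\Lambda_r(G)\ge C\cos\frac\pi{r+2}$ valid for all $r$ has $C\le\tilde\rho(G)$. So Theorem 1 strictly improves the bounds of [6, 9, 10] on every unweighted graph. It also reduces the search for the best constant to minimizing $\tilde\rho$, which is the main work of this paper.

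For distinct integers $a,b\ge2$ and real $j\in[0,a]$, define
$$R(a,b,j)=\max\left\{h+\sqrt{h^2+j\Big(\sqrt{1-\alpha}+\sqrt{(b-1)\alpha}\Big)^2}\right\},\qquad h=(a-j)\sqrt{\beta(1-\beta)}.\tag{2}$$
The maximum is over $\alpha,\beta\in[0,1]$ with $j\alpha+(a-j)\beta=1$. It is continuous in $j$, and equals $2\sqrt{a-1}$ at $j=0$ and $\sqrt{a-1}+\sqrt{b-1}$ at $j=a$.

**Theorem 2.** Let $V(G)=P\sqcup Q$, where degrees are at least $b$ on $P$ and at least $a$ on $Q$. If $(b-a)(a\operatorname{vol}P-j\operatorname{vol}Q)\ge0$, then
$$\tilde\rho(G)\ge R(a,b,j).$$
For integer $j\ge1$, equality holds if the degrees are exactly $b$ and $a$, the set $P$ is independent, and every vertex of $Q$ has $j$ neighbours in $P$.

For graphs with exactly two degrees, this strictly improves the constant in (1) unless the two volumes are equal; see (4). For example, suppose $1/11$ of the vertices have degree 10 and the rest have degree 3. Then (1) gives about $3.621$, while the optimal constant is $R(3,10,1)\approx3.865$.

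For real $d\ge2$ let $k=\lfloor d\rfloor$. Take $(a,b)=(k,k+1)$ if $d\le\frac{2k(k+1)}{2k+1}$, and $(a,b)=(k+1,k)$ otherwise. Define $j\in[0,a]$ and $R(d)$ by
$$d=\frac{b(a+j)}{b+j},\qquad R(d)=R(a,b,j).$$
Let $\rho^*(d)$ be the infimum of $\tilde\rho(G)$ over all graphs of average degree at least $d$.

**Theorem 3 (main theorem).** There is $d_0$ such that the following hold for all real $d\ge d_0$.

1. Every graph of average degree at least $d$ satisfies $\Lambda_r(G)>R(d)\cos\frac{\pi}{r+2}$ for all $r\ge1$.
2. If $j$ is an integer, then $\rho^*(d)=R(d)$. This covers $2k$ points of $(k,k+1)$.
3. Let $\mu=1-\operatorname{dist}(d,\mathbb Z)$. Both $R(d)$ and $\rho^*(d)$ equal
$$2\sqrt{d-1}+\mu^2(1-\mu^2)\,d^{-3/2}+O(d^{-5/2}).$$

In comparison, the first inequality of (1), combined with integrality of degrees, gives only the coefficient $\frac34\mu(1-\mu)$.

**Corollary 4.** If $d\ge d_0$, $r\ge2$, and $G$ has $r$-robust average degree at least $d$, then
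$$\lambda_2(G)>R(d)\cos\frac{\pi}{r+1}.$$
If $j$ is a positive integer and $b$ is even, the constant is optimal in the following sense. For every $r$ and $\eta>0$, some graph has $r$-robust average degree at least $d-\eta$ and $\lambda_2\le R(d)+\eta$.

The threshold $d_0$ comes from a compactness argument and is not computed. Theorems 1 and 2 have no such restriction.

## 2. Proof of Theorem 1

Let $G$ have minimum degree at least 2. An *arc* $uv$ is an ordered pair of adjacent vertices. For a probability vector $m$ on arcs, put $m_u=\sum_{w\sim u}m_{wu}$ and
$$S_0(m)=\sum_{uv}\sqrt{m_{uv}m_u},\qquad S(m)=\sum_{uv}\sqrt{m_{uv}(m_u-m_{vu})}.$$
For a positive function $x$ on arcs, put
$$(Tx)_{uv}=\frac1{x_{uv}}+\sum_{w\sim v,\ w\ne u}x_{vw}.$$

**Lemma 5.**

- (a) If $m>0$, then $\Lambda_r(G)\ge\tau_r(S_0(m),S(m))>2S(m)\cos\frac\pi{r+2}$.
- (b) $\tilde\rho(G)=2\max_mS(m)$.
- (c) If $x>0$ and $Tx\le\lambda$ on all arcs, then $\tilde\rho(G)\le\lambda$.
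- (d) If $\lambda'>\tilde\rho(G)$, there is $x>0$ with $Tx=\lambda'$ and $x_{uv}x_{vu}<1$ on all arcs.

The test vector in (a) adapts those of [6, 9] by adding a root level. Parts (c) and (d) are standard facts about Green functions on trees.

*Proof.* (a) Give the walk $(u)$ weight $m_u$ and the walk $(u,v)$ weight $m_{uv}$. When a walk of positive length is extended by an arc $uv$, multiply its weight by $m_{uv}/(m_u-m_{vu})$. By induction, the non-backtracking walks of length $i\ge1$ ending in $uv$ have total weight $m_{uv}$.

On the forest $\bigsqcup_v\tilde G(v,r)$, let $f$ equal $\varphi_i\sqrt{\text{weight}}$ on walks of length $i$. Then $\|f\|^2=\sum\varphi_i^2$, and the adjacency quadratic form at $f$ is
$$2S_0\varphi_0\varphi_1+2S\sum_{i=2}^r\varphi_{i-1}\varphi_i.$$
Maximize over $\varphi$. The strict inequality holds because $S_0>S$.

(b) Part (a) and continuity give $\tilde\rho\ge2\max S$. Conversely, let $f\ge0$ be a finitely supported unit vector on the covering tree of a component. Root the tree outside the support of $f$. Let $m_{uv}$ be the $f^2$-mass of the vertices entered from their parent along a lift of $uv$. Their parents are distinct and have mass at most $m_u-m_{vu}$. By Cauchy–Schwarz, the quadratic form at $f$ is at most $2S(m)$.

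(c) Sum $2\sqrt{m_{uv}(m_u-m_{vu})}\le m_{uv}/x_{uv}+x_{uv}(m_u-m_{vu})$ over arcs. This gives $2S(m)\le\sum m_{uv}(Tx)_{uv}\le\lambda$.

(d) Delete a lift of the edge $uv$ from the covering tree, and take the branch containing the lift of $v$. Let $x_{uv}$ be the diagonal entry, at that vertex, of the resolvent of the branch at $\lambda'$. The Schur complement formula gives $Tx=\lambda'$. On the whole tree, the Schur complement onto the two ends of the edge is $\begin{pmatrix}1/x_{vu}&-1\\-1&1/x_{uv}\end{pmatrix}$, which is positive definite. ∎

*Proof of Theorem 1.* For the first inequality we may assume $G$ is connected. By Lemma 5, it suffices to find a positive maximizer of $S$. On a cycle, take $m$ uniform.

Otherwise the non-backtracking matrix is irreducible [5, Proposition 2.1]. So if $m$ is not positive, some arc of mass zero continues an arc of positive mass. Mixing in mass $\delta$ on that arc gains order $\sqrt\delta$ and loses $O(\delta)$. Hence every maximizer is positive.

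For the second line, take $m$ uniform and apply Jensen's inequality to $x^{3/2}$ and $x\sqrt{x-1}$ on $[2,\infty)$. In a regular graph the Perron vector of an unraveled ball is radial, which gives equality. ∎

## 3. Proof of Theorem 2

The cases $j=0$ and $j=a$ of the inequality follow from (1). The equality case for $j=a$ is the biregular tree. So assume $0<j<a$.

The proof is by discharging. Each vertex divides a unit charge among its edges in proportion to $x_{uv}-\chi$, where $x$ comes from Lemma 5(d) and $\chi$ is a suitable shift. We show that the edges would receive more charge than is available.

### 3.1. Parameters

Write $\lambda=R(a,b,j)$, $A=\sqrt{a-1}$, $B=\sqrt{b-1}$, $\varepsilon=\operatorname{sign}(b-a)$, and $\operatorname{od}(\xi)=\xi/(1-\xi)$. Set
$$f_0(\beta)=2\sqrt{\beta(1-\beta)},\qquad f_1(\alpha)=\frac{(\sqrt{1-\alpha}+B\sqrt\alpha)^2}{\lambda}=\frac{1+(B^2-1)\alpha+Bf_0(\alpha)}{\lambda}.$$
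Definition (2) says that $\lambda=\max\{(a-j)f_0(\beta)+jf_1(\alpha)\}$ on the same segment. Both functions are strictly concave, with infinite inward slope at 0 and 1. So the maximizer, from now on called $(\alpha,\beta)$, is unique and interior, and
$$f_0'(\beta)=f_1'(\alpha)=:\omega.$$
One of $\alpha,\beta$ is at most $1/a\le1/2$, so $\omega\ge0$. Define
$$t=\sqrt{\operatorname{od}(\beta)},\quad s=\frac{\sqrt{\operatorname{od}(\alpha)}}{B},\quad p=\frac{1+B^2s}{\lambda},\quad q=\frac sp,\quad \Delta=p-t.$$
Direct substitution gives $f_0'(\beta)=1/t-t$ and $f_1'(\alpha)=1/q-p$, as well as $f_0(\beta)=t+\beta\omega$ and $f_1(\alpha)=p+\alpha\omega$. Hence
$$\omega=\frac1t-t=\frac1q-p,\qquad \lambda=\omega+(a-j)t+jp=\frac1p+(b-1)q.\tag{3}$$
In particular $s,t\le1$ and $t-q=tq\Delta$.

We claim that $\varepsilon(A+B-\lambda)\ge0$. Testing the point $(1/a,1/a)$ and using $(A+B)^2/\lambda\ge2(A+B)-\lambda$ gives
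$$\lambda\ge\frac{2(aA+jB)}{a+j}.\tag{4}$$
This proves the claim when $b<a$. Suppose $b>a$ and $\lambda>A+B$. By AM–GM and Cauchy–Schwarz, both $f_0(\xi)$ and $f_1(\xi)$ are at most $(1-\xi)/A+B\xi$. This gives $\lambda\le A+B$, a contradiction.

By the claim, the quantity
$$\lambda\big(f_1'(1/a)-f_0'(1/a)\big)=B^2-A^2+(A+B-\lambda)(A-1/A)$$
has sign $\varepsilon$. So $\alpha-1/a$ and $1/a-\beta$ have sign $\varepsilon$. In particular (4), whose right side is Jiang's constant for the two degrees $a,b$, is strict. Also $s-1/(AB)$ has sign $\varepsilon$. Using the claim again,
$$\varepsilon t<\varepsilon/A<\varepsilon p.\tag{5}$$

We can therefore define
$$Z=\frac{p-t}{\alpha-\beta}>0,\qquad \chi_Q=t-\beta Z=p-\alpha Z,\qquad \chi_P=q-q^2(1-\alpha)Z.$$
The indices $i,l$ will range over the types $P,Q$. Put
$$d_Q=a,\quad H_Q=1,\quad c_Q=\beta-\frac1a=-\frac ja(\alpha-\beta),$$
$$d_P=b,\quad H_P=\frac{\alpha(1-\alpha)b^2}{b-1},\quad c_P=\alpha-\beta.$$
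Define $g_{il}$ and $\xi_{il}$ by the following table, where $\operatorname{od}(\gamma)=(pq/t)^2$.

| $il$ | $QQ$ | $QP$ | $PQ$ | $PP$ |
|---|---|---|---|---|
| $g_{il}$ | $t$ | $p$ | $q$ | $pq/t$ |
| $\xi_{il}$ | $\beta$ | $\alpha$ | $1/b$ | $\gamma$ |

Note that
$$\operatorname{od}(\alpha)\operatorname{od}(1/b)=\operatorname{od}(\beta)\operatorname{od}(\gamma)=s^2.\tag{6}$$
Finally let $L_{il}=(2g_{il}-\chi_i)/g_{il}^2$. Then
$$L_{il}\ge\lambda-(d_l-1)\chi_l.\tag{7}$$
Indeed, (3) gives $\lambda=\omega+a\chi_Q+Z$, and
$$L_{QQ}=L_{PQ}=\omega+\chi_Q+Z,\qquad L_{QP}=\frac1p+\frac{\alpha Z}{p^2}=\lambda-(b-1)\chi_P.$$
For the last case, substituting $\chi_P=2q-q^2L_{QQ}$ gives
$$g_{PP}^2(L_{PP}-L_{QP})=-2q(1-q/t)(1-p/t)=2q^2\Delta^2/t\ge0.$$

### 3.2. The edge inequality

Define
$$\sigma_{il}(x,x',n)=\frac{x-\chi_i}{x-\chi_i+L_{li}-1/x'-(n-d_i)\chi_i}.$$

**Lemma 6.** Suppose $x,x'>0$, $xx'<1$, $1/x<L_{il}$ and $1/x'<L_{li}$. Put $\sigma=\sigma_{il}(x,x',d_i)$ and $\sigma'=\sigma_{li}(x',x,d_l)$. Then
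$$H_i\sigma+H_l\sigma'\ \ge\ H_i\xi_{il}+H_l\xi_{li}\ \ge\ c_i+\frac{H_i}{d_i}+c_l+\frac{H_l}{d_l}.$$
If $(x,x')=(g_{il},g_{li})$, then $(\sigma,\sigma')=(\xi_{il},\xi_{li})$.

*Proof.* The last statement is a direct substitution. Let $z=x-\chi_i$, $Y=L_{il}-1/x$, $z'=x'-\chi_l$ and $Y'=L_{li}-1/x'$. The key identity is
$$z-g_{il}^2Y=(x-g_{il})^2/x\ge0.$$
Likewise $z'\ge g_{li}^2Y'$. So all four numbers are positive, and $\sigma=z/(z+Y')$, $\sigma'=z'/(z'+Y)$.

Suppose $il=QP$. Then $(\sigma,\sigma')$ lies in
$$\Omega=\{(\xi,\xi')\in(0,1)^2:\operatorname{od}(\xi)\operatorname{od}(\xi')\ge s^2\}.$$
This region is convex because $s\le1$. By (6), the point $(\alpha,1/b)$ lies on its boundary, and the inward normal there is proportional to $(1,H_P)$. Hence
$$\xi+H_P\xi'\ge\alpha+H_P/b\quad\text{on }\Omega.\tag{8}$$
Since $\alpha=c_P+c_Q+1/a$, this settles the mixed case.

Suppose $i=l$. Then $(z+Y')-(z'+Y)=(z-z')\big(1-\frac1{xx'}\big)$, so the larger numerator has the smaller denominator. Chebyshev's sum inequality and the AM–HM inequality give
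$$\sigma+\sigma'\ge\frac{2(z+z')}{z+z'+Y+Y'}\ge\frac{2g_{ii}^2}{1+g_{ii}^2}=2\xi_{ii}.$$
The second inequality of the lemma is an equality for $i=Q$. For $i=P$ it is (8) at the point $(\beta,\gamma)$, which lies in $\Omega$ by (6). ∎

### 3.3. Discharging

Suppose $\tilde\rho(G)<\lambda'<\lambda$, and take $x$ from Lemma 5(d). Let $u$ have type $i$, let $v$ have type $l$, and let $U$ be a set of $n$ neighbours of $u$ containing $v$. From $(Tx)_{vu}<\lambda$ and (7),
$$\sum_{w\in U\setminus\{v\}}(x_{uw}-\chi_i)<L_{li}-\frac1{x_{vu}}-(n-d_i)\chi_i.\tag{9}$$

*Claim: $x_0:=\min x_{uv}$ exceeds both $\chi_P$ and $\chi_Q$.*

Let $l$ be the type with smaller $d_l$, and put $e=d_l-1$. First, $\chi_l<e^{-1/2}$. If $b>a$, this holds because $\chi_Q<t<1/A$. If $b<a$, then $q>t>1/L_{QQ}>0$, so
$$\chi_P=2q-q^2L_{QQ}<2t-t^2L_{QQ}=\chi_Q<p<1/A<1/B.$$
Next, whenever $\chi_i>0$,
$$\lambda-e\chi_l\le L_{il}\le1/\chi_i.\tag{10}$$
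We have $1/x_0+ex_0<\lambda$, and the function $1/x+ex$ decreases on $(0,e^{-1/2}]$. So $x_0\le\chi_l$ would contradict (10) with $i=l$. Therefore $x_0>\chi_l$, and so $1/x_0<\lambda-e\chi_l$. Now (10) proves the claim.

Apply (9) with $n=d_i$. Its left side is positive, so Lemma 6 applies to every edge. Moreover,
$$\sigma_{uv}:=\sigma_{il}(x_{uv},x_{vu},d_i)<\frac{x_{uv}-\chi_i}{\sum_{w\in U}(x_{uw}-\chi_i)}.$$
Thus $\sum_{v\in U}(\sigma_{uv}-1/d_i)<0$ for every set $U$ of $d_i$ neighbours of $u$. Averaging over $U$ gives $\sum_{v\sim u}(\sigma_{uv}-1/d_i)<0$. Multiply by $H_i$, sum over $u$, and apply Lemma 6 to each edge:
$$0>c_P\operatorname{vol}P+c_Q\operatorname{vol}Q=(\alpha-\beta)\Big(\operatorname{vol}P-\frac ja\operatorname{vol}Q\Big)\ge0.$$
This contradiction proves the lower bound.

In the equality case, put $x_{uv}=g_{il}$ according to the types of $u$ and $v$. Then $Tx=\lambda$ by (3), and Lemma 5(c) gives $\tilde\rho\le\lambda$. Such graphs exist: match half-edges to form a multigraph with the required counts, and take a finite simple cover. ∎

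## 4. Proof of Theorem 3

We must now allow arbitrary degrees. By continuity of $R$, we may assume $0<j<a$. Keep the notation of Section 3, now with $b-a=\varepsilon=\pm1$. Put
$$M=\frac a{a+j}\in[\tfrac12,1],\qquad K=1+2M\in[2,3],\qquad \kappa=\varepsilon b(a+j)(\alpha-\beta).$$
Then $\kappa>0$ and $c_i=\kappa(1/d-1/d_i)$ for both types. We write $X\doteq Y$ for $X=Y+O(1/k)$, uniformly in $j$. In particular $M\doteq\mu$.

### 4.1. Expansions

Equating the two expressions for $\lambda$ in (3) gives
$$\Delta=\varepsilon t/N,\qquad N=j+\frac1{pt}+(b-1)tq.$$
Hence $|1/t-1/p|\le t\le1$. By (5), $A$ lies between $1/t$ and $1/p$. So first $t=O(k^{-1/2})$, and then $\sqrt k\,t\doteq\sqrt k\,p\doteq1$. It follows that
$$q/t=1+O(k^{-2}),\qquad k\alpha\doteq k\beta\doteq1,\qquad N=a+j+O(1),\qquad k\Delta/t\doteq\varepsilon M.$$

Let $\nu=k(\alpha/\beta-1)$, which is bounded. The constraint $j\alpha+(a-j)\beta=1$ gives $k(a\beta-1)\doteq-(j/a)\nu$. The identity
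$$\operatorname{od}(\alpha)/\operatorname{od}(\beta)=(b-1)t^2(p/t)^2(q/t)^2$$
then gives $\nu\doteq\varepsilon-(j/a)\nu+2\varepsilon M$. Solving for $\nu$, and using $1/(pt)=(1/\beta-1)t/p$, we get
$$\nu\doteq\varepsilon MK,\qquad k(a\beta-1)\doteq-\varepsilon(1-M)K,\qquad N\doteq a+j+\varepsilon(1-2M^2).\tag{11}$$
Consequently
$$\frac Z{kt}\doteq\frac1K,\quad \sqrt k\,\chi_i\doteq1-\frac1K,\quad \sqrt k\,g_{il}\doteq H_i\doteq1,\quad \kappa\doteq K,\quad \frac\lambda{\sqrt k}\doteq2.\tag{12}$$

Since $\lambda=1/t+(a-1)t+\varepsilon jt/N$ and $d=a+\varepsilon j/(b+j)$,
$$\lambda-2\sqrt{d-1}=\frac{(1-t\sqrt{d-1})^2}{t}+\frac{\varepsilon jt\,(b+j-N)}{N(b+j)}.$$
By (11), $k((d-1)t^2-1)\doteq-2\varepsilon M(1-M)$ and $b+j-N\doteq2\varepsilon M^2$. Thus
$$k^{3/2}\big(R(d)-2\sqrt{d-1}\big)\doteq M^2(1-M)^2+2M^3(1-M)=M^2(1-M^2).\tag{13}$$

### 4.2. Changing a degree

Give degrees $n\le k$ the type with $d_i=k$, and degrees $n\ge k+1$ the type with $d_i=k+1$. Thus $\varepsilon(n-d_i)$ is at most 0 for type $Q$ and at least 0 for type $P$. Define
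$$\phi_{il}(x,x',n)=H_i\Big(\sigma_{il}(x,x',n)-\frac1n\Big)-\kappa\Big(\frac1d-\frac1n\Big).$$
Its derivative in $n$ at $(g_{il},g_{li},d_i)$, multiplied by $Zd_i^2/t$, is
$$E_{il}=\frac{ZH_i}{t}\left(\frac{d_i^2\xi_{il}^2\chi_i}{g_{il}-\chi_i}+1\right)-\Gamma,\qquad \Gamma=\frac{Z\kappa}t=\frac{b(a+j)}N\doteq b-\varepsilon M(1-2M^2).$$
Using $a\chi_Q+Z=at+j\Delta$ together with (11) and (12), we find
$$\begin{aligned}
E_{QQ}&=a+j\Delta/t+a(a\beta-1)\chi_Q/t-\Gamma\doteq-2\varepsilon M(1-M+M^2),\\
E_{QP}&=E_{QQ}+a^2(\alpha-\beta)\chi_Q/t\doteq-2\varepsilon M(1-M)^2,\\
E_{PQ}&=\frac{\alpha b^2}{(b-1)tq}-\Gamma\doteq b+\nu-\Gamma\doteq2\varepsilon M(1+M-M^2),\\
E_{PP}-E_{PQ}&=\frac{ZH_P\chi_P}{t(q-\chi_P)}\left((b\gamma)^2\frac{q-\chi_P}{g_{PP}-\chi_P}-1\right)\doteq2\varepsilon M^2.
\end{aligned}$$
The last line uses $k(b\gamma-1)\doteq\varepsilon MK$, which follows from (6), and $k(g_{PP}-q)/(q-\chi_P)\doteq\varepsilon MK$.

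These signs show that, for every integer $n$ of type $i$,
$$(n-d_i)E_{il}\ge-O(1/k)\,|n-d_i|\ge-O(1/k)\,(n-d_i)^2.\tag{14}$$

### 4.3. A local and a global inequality

Consider any sequence $d\to\infty$ along which $K$ converges. In this subsection and the next, $K\in[2,3]$ denotes the limit, and $\chi=1-1/K$. Define
$$V(y,D)=\log\frac{y-\chi}{2-1/y-D\chi}+(K-1)\Big(\frac1D-1\Big),$$
$$F_{il}(y,D,y',D')=k\,\phi_{il}\Big(\frac{y'}{\sqrt k},\frac y{\sqrt k},kD\Big)+k\,\phi_{li}\Big(\frac y{\sqrt k},\frac{y'}{\sqrt k},kD'\Big).$$

**Lemma 7.** There is an open square $\mathcal N\subset(4/5,\infty)^2$ centred at $(1,1)$ with these properties. First, $V\ge0$ on $\mathcal N$. Second, for large $k$, we have $F_{il}\ge0$ at every point of $\mathcal N\times\mathcal N$ where $kD$ and $kD'$ are integers of types $i$ and $l$.

*Proof.* To second order,
$$V(1+h,1+\delta)=Kh^2-K(K-1)h\delta+\tfrac12(K^2-1)\delta^2+\cdots.$$
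This form is positive definite, since $K(K-1)<2(K+1)$ on $[2,3]$.

By (12), near $(1,1,1,1)$ the rational functions $F_{il}$ converge in $C^2$ to
$$F_\infty=\frac{y'-\chi}{2-1/y-D\chi}+\frac{y-\chi}{2-1/y'-D'\chi}-2+(K-1)\Big(\frac1D+\frac1{D'}-2\Big).$$
Since $z-1\ge\log z$, we have $F_\infty\ge V(y,D)+V(y',D')$, with equality at $(1,1,1,1)$. So there are a square $\mathcal N$ and $c>0$ such that $V\ge0$ on $\mathcal N$ and, for large $k$, every $F_{il}$ has Hessian at least $2cI$ on $\mathcal N\times\mathcal N$.

Expand $F_{il}$ about $X_0=(\sqrt k\,g_{li},\,d_i/k,\,\sqrt k\,g_{il},\,d_l/k)$, which tends to $(1,1,1,1)$. By (12), the pair $(g_{il},g_{li})$ satisfies the open hypotheses of Lemma 6. That lemma shows that $F_{il}(X_0)\ge0$, and that $X_0$ is a local minimum in $(y,y')$. So those two partial derivatives vanish at $X_0$.

By (14), the remaining linear terms at a point $X$ as in the statement are at least $-O(1/k)|X-X_0|^2$. Hence $F_{il}(X)\ge(c-O(1/k))|X-X_0|^2\ge0$. ∎

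Let $\Theta(y)=\log(y-\chi)$ for $y\ge4/5$, continued to the left by its tangent line. This function is concave, increasing and $C^1$.

**Lemma 8.** Suppose $y,D>0$, $\bar y\ge\frac12$, $1/y+D\bar y=2$ and $(D,\bar y)\ne(1,1)$. Then
$$W:=\Theta(y)-\Theta(\bar y)+K(1/D-1)>0.$$

*Proof.* We have $y>1/2$ and $1/D=z\bar y$, where $z=y/(2y-1)$.

First let $\bar y\ge4/5$. The inequality $\log(\bar y-\chi)\le Kz(\bar y-\chi)-1-\log(Kz)$ gives
$$W\ge W_0(y):=\Theta(y)+\log(Kz)+(K-1)(z-1).$$
Here $W_0(1)=0$ and
$$W_0'(y)=\Theta'(y)-\frac1{y(2y-1)}-\frac{K-1}{(2y-1)^2}.$$
For $y=1+h\ge4/5$ this equals
$$\frac{h\,\big[4K-K^2-1+K(7-K)h+4Kh^2\big]}{(1+Kh)(1+h)(1+2h)^2}.$$
The bracket increases for $h\ge-1/5$. At $h=-1/5$ it equals $(69K-20K^2-25)/25$, which is positive on $[2,3]$. On $(1/2,4/5]$, the function $W_0'$ is increasing and therefore negative. So $W_0(y)>0$ for $y\ne1$. For $y=1$, the logarithmic inequality is strict unless $\bar y=1$, which is the excluded case.

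Now let $1/2\le\bar y\le4/5$, and fix $y$. Then $W$ is affine in $\bar y$ and positive at $\bar y=4/5$. Its slope is $Kz-\Theta'(4/5)$, where $\Theta'(4/5)=5K/(5-K)\ge5K/3$. If the slope is nonpositive, we are done. Otherwise $z>5/3$, so $y<4/5$. With $h=y-\frac12$, the value at $\bar y=\frac12$ then satisfies
$$\frac WK\ge\frac{5h}3+\frac1{8h}-\frac34\ge2\sqrt{\frac5{24}}-\frac34>0.\qquad∎$$

### 4.4. The lower bound

Suppose that, along a sequence $d\to\infty$, there are graphs $G$ of average degree at least $d$ with $\tilde\rho(G)<\lambda=R(d)$. Pass to a subsequence as in §4.3. Passing to minimal subgraphs of average degree at least $d$, assume all degrees are at least $d/2$.

Take $x$ from Lemma 5(d), with $\max\{\tilde\rho(G),\lambda-1\}<\lambda'<\lambda$. Put
$$D_u=\frac{\deg u}k,\qquad \bar y_u=\frac{\sqrt k}{\deg u}\sum_{v\sim u}x_{uv}.$$
Lemma 5(d) gives $x_{uv}>1/\lambda'$ and $\sum_vx_{uv}<\lambda'$. So all $D_u$ and $\bar y_u$ lie in $[\frac12-o(1),4+o(1)]$.

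Fix $\eta>0$ so small that $|D-1|,|\bar y-1|\le\eta$ implies
$$\Big(\frac1{2-D\bar y},\,D\Big)\in\mathcal N\qquad\text{and}\qquad\chi+D(\bar y-\chi)>\frac45.$$
Call $u$ *typical* if $|D_u-1|\le\eta$ and $|\bar y_u-1|\le\eta$. For $u$ of type $i$, define
$$J_{uv}=\begin{cases}H_i\left(\dfrac{x_{uv}-\chi_i}{\sum_{w\sim u}(x_{uw}-\chi_i)}-\dfrac1{\deg u}\right)&\text{if $u$ is typical},\\[3mm] k^{-1}\,\Theta'(\bar y_u)\,\big(\sqrt k\,x_{uv}-\bar y_u\big)&\text{otherwise},\end{cases}$$
and put $\psi_{uv}=J_{uv}-\kappa(1/d-1/\deg u)$.

In both cases $\sum_{v\sim u}J_{uv}=0$. Hence
$$\sum_{uv}\psi_{uv}=-\kappa\big(2|E(G)|/d-|V(G)|\big)\le0.$$
In each graph, choose an edge with
$$\psi_{uv}+\psi_{vu}\le0.\tag{15}$$

There are constants $c,C>0$ such that $k\psi_{uv}\ge c\sqrt k\,x_{uv}-C$ on all arcs. So $\sqrt k\,x_{uv}$ and $\sqrt k\,x_{vu}$ are bounded on the chosen edges. Pass to a subsequence on which each endpoint is either always typical or never typical, and on which
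$$(\sqrt k\,x_{vu},D_u,\bar y_u)\to(y,D,\bar y),\qquad(\sqrt k\,x_{uv},D_v,\bar y_v)\to(y',D',\bar y').$$
The equation $Tx=\lambda'$ gives $1/y+D\bar y=1/y'+D'\bar y'=2$.

*Case 1: both endpoints are typical.* Then $(y,D),(y',D')\in\mathcal N$. Inequality (9) used only (7) and $Tx<\lambda$, so it applies with $U$ the whole neighbourhood of $u$. The numerator and denominator in $J_{uv}$ are positive for large $k$, so
$$\psi_{uv}>\phi_{il}(x_{uv},x_{vu},\deg u).$$
The same holds at $v$. Lemma 7 now contradicts (15).

*Case 2: some endpoint is not typical.* If $u$ is not typical, concavity of $\Theta$ and Lemma 8 give
$$\lim k\psi_{uv}=\Theta'(\bar y)(y'-\bar y)+K(1/D-1)\ge\Theta(y')-\Theta(y)+W>\Theta(y')-\Theta(y).$$
If $u$ is typical, put $\zeta=D(\bar y-\chi)=2-1/y-D\chi$. Using the tangent to $\Theta$ at $\chi+\zeta$,
$$\begin{aligned}\lim k\psi_{uv}&=\frac{y'-\chi}\zeta-1+(K-1)\Big(\frac1D-1\Big)\\&\ge\Theta(y')-\Theta(y)+V(y,D)\ge\Theta(y')-\Theta(y).\end{aligned}$$
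The symmetric statements hold at $v$. Adding them gives $\lim k(\psi_{uv}+\psi_{vu})>0$, which contradicts (15).

Thus $\rho^*(d)\ge R(d)$ for all large $d$. Part 1 follows by applying Theorem 1 to a subgraph of minimum degree at least 2 and average degree at least $d$. Part 2 follows from the equality case of Theorem 2, whose graphs have average degree $b(a+j)/(b+j)=d$. For $j=0$, use regular graphs.

### 4.5. The upper bound for all $d$

By (13), it remains to show $\rho^*(d)\le R(d)+O(k^{-5/2})$. Increasing $d$ by at most $k^{-2}$ changes $R(d)$ by $O(k^{-5/2})$. So we may assume $j$ is rational, with fractional part $\theta\in(0,1)$.

Take $Q=Q_0\sqcup Q_1$ with $|Q_1|=\theta|Q|$, and take $P$ with $b|P|=j|Q|$, where $|Q|$ is sufficiently divisible. Give each $v\in Q_e$ exactly $j_v=\lfloor j\rfloor+e$ outer half-edges and $a-j_v$ inner half-edges. Connect them as follows.

- Attach the outer half-edges to $P$ so that every vertex of $P$ has degree $b$, spreading those from $Q_1$ as evenly as possible.
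- Let $\theta'$ be the fraction of inner half-edges lying in $Q_1$. In each $Q_e$, mark a fraction $\theta'$ of the inner half-edges, as evenly as possible among the vertices.
- Match the marked half-edges of $Q_1$ among themselves, and the unmarked ones of $Q_0$ among themselves. Match the two remaining sets, which have equal size, to each other.

Pass to a finite simple cover. Its average degree is $d$.

Put $\zeta_v=j_v-j$ on $Q$, and $\zeta_v=\theta(1-\theta)/j$ on $P$. The mean of $\zeta$ over outer half-edges is $\theta(1-\theta)/j$, and its mean over inner half-edges is $-\theta(1-\theta)/(a-j)$. Since $j\ge\theta$ and $a-j\ge1-\theta$, we have $|\zeta_v|\le1$ and
$$\sum_{w\sim v}\zeta_w=b\,\zeta_v\mathbf 1_P(v)+O(1).$$
Set $x_{uv}=g_{il}(1+t\Delta\zeta_v)$, where $i,l$ are the types of $u,v$. By (3) and §4.1,
$$(Tx)_{uv}=\lambda+\Delta\Big(\zeta_v\mathbf 1_Q(v)-\zeta_v+\frac1k\sum_{w\sim v}\zeta_w+O(1/k)\Big)=\lambda+O(k^{-5/2}).$$
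Lemma 5(c) completes the proof of Theorem 3. ∎

## 5. Proof of Corollary 4

The lower bound follows Jiang's deduction [6]. By a lemma of Mohar [8] (see also [6]), a ball $G(v,r)$ has spectral radius at least that of $\tilde G(v,r)$. So Theorem 3 gives a ball $G(v,r-1)$ of spectral radius greater than $R(d)\cos\frac\pi{r+1}$. It gives another such ball in the graph obtained by deleting $G(v,r)$. These two induced subgraphs are disjoint and have no edges between them. Interlacing gives the bound on $\lambda_2(G)$.

For optimality we use two published results.

- For every $c\ge3$ and even $b$, there is a $c$-regular bipartite multigraph on $b$ vertices with $\lambda_2\le2\sqrt{c-1}$ (Marcus, Spielman and Srivastava [7]).
- For a fixed connected multigraph $G_0$, with probability tending to 1, all new eigenvalues of a uniformly random $n$-lift are at most $\tilde\rho(G_0)+o(1)$ (Bordenave and Collins [2]).

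Form $G_0$ from $K_{j,b}$ by placing on the side of size $b$ an $(a-j)$-regular loopless multigraph with $\lambda_2\le2\sqrt{k-1}\le R(d)$. The first result supplies one if $a-j\ge3$. Otherwise any such regular multigraph works.

The quotient matrix $\begin{pmatrix}0&b\\j&a-j\end{pmatrix}$ has only one positive eigenvalue. Every other eigenvalue of $G_0$ is 0 or a nontrivial eigenvalue of the inserted multigraph. So $\lambda_2(G_0)\le R(d)$. Also $\tilde\rho(G_0)=R(d)$, by Theorem 2 applied to a simple cover.

With high probability, a random $n$-lift therefore has $\lambda_2\le R(d)+o(1)$. Its expected number of pairs of parallel edges is bounded, so deleting $o(n)$ vertices makes it simple without increasing $\lambda_2$. Its degrees are bounded, so deleting any further ball of radius $r$ leaves average degree $d-o(1)$. ∎

Two questions remain open: whether Theorem 3(1) holds for all $d\ge2$, and the exact value of $\rho^*(d)$ when $j$ is not an integer.
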